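\documentclass[runningheads]{llncs}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\s}{\mathbf{s}}
\renewcommand{\t}{\mathbf{t}}
\newcommand{\x}{\mathbf{x}}

\begin{document}
\title{Good Nash Equilibria on Paths: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Elkind, Goldberg and Goldberg (2007) stated an approximation scheme which,
given a two-action graphical game on a path, returns an exact Nash
equilibrium of nearly maximum social welfare. We give a short,
self-contained proof of this theorem, with a better running time. The proof
does not use best response policies. It closes a uniform grid under the
players' indifference equations, and shows that every equilibrium can be
rounded to the resulting set one player at a time. This also repairs the
original argument, whose rounding step does not preserve equilibria. The
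theorem was further claimed for bounded-degree trees with small best
response policies. We do not prove that extension: we show that it is false
unless $\mathrm{P}=\mathrm{NP}$.
\end{abstract}

\section{Introduction}

When many agents interact through a network, each of them usually cares
about only a few of the others. The \emph{graphical games} of Kearns,
Littman and Singh~\cite{kls} model this by placing the players on the
vertices of a graph and letting each payoff depend only on the actions of a
player and its neighbors. Even on a path, such a game can have a continuum
of Nash equilibria of very different quality, so one would like to compute
a good one.

If an approximate equilibrium is acceptable, it is enough to restrict the
players to a fine grid of mixed strategies and use dynamic
programming~\cite{kls}. Elkind, Goldberg and Goldberg~\cite{egg07} asked for
more: the output should be an \emph{exact} equilibrium, and only its social
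welfare may be approximate. The difficulty is that a player who randomizes
must be exactly indifferent. This ties the strategies of its two neighbors
together, so they cannot be rounded independently.

The approach of~\cite{egg07} goes through \emph{best response policies},
which are unions of rectangles computed along the edges of the graph, and
through the theorem of~\cite{egg06} that on a path they have polynomial
size. We show that neither is needed.

\subsection{Our Results}

In Section~\ref{sec:main} we prove the main theorem of~\cite{egg07} for
paths (Theorem~3 there, Theorem~\ref{thm:main} here). For $n$ players with
integer payoffs of absolute value at most $P$, we find an exact equilibrium
whose welfare is within $\epsilon$ of the best. For $\epsilon\le P$ the
running time is $O(n^4P^2/\epsilon^2)$, against the $O(n^4P^3/\epsilon^3)$
stated in~\cite{egg07}. The heart of the proof is the two-paragraph
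Lemma~\ref{lem:round}, which uses only the fact that a nonzero affine
function has at most one root. Section~\ref{sec:main} depends on nothing but
the notation of Section~\ref{sec:prelim} and the existence of Nash
equilibria~\cite{nash}.

Theorem~4 of~\cite{egg07} asserts that a scheme of the same kind exists for
bounded-degree trees, provided that best response policies of polynomial
size are supplied. We cannot prove this assertion, because it implies
$\mathrm{P}=\mathrm{NP}$. In Section~\ref{sec:trees} we show that the
problem is NP-hard on trees of maximum degree three, even if $\epsilon=1$,
the payoffs are polynomially bounded, and each policy consists of at most
eight rectangles. The original argument, for paths as well as trees, has a
gap, which we describe in Section~\ref{sec:gap}.

We also recover two companion results of~\cite{egg07}.
Section~\ref{sec:alg} shortens the proof that optimal equilibria can involve
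arbitrary algebraic numbers, and Section~\ref{sec:bounds} finds equilibria
on paths that nearly meet individual payoff thresholds.

\subsection{Related Work}

The closest work is~\cite{egg07}, from which we keep the overall plan:
discretize, bound the loss in welfare, and run a dynamic program on pairs of
adjacent strategies. That plan goes back to~\cite{kls}. The idea of carrying
special points along a path through the indifference equations comes
from~\cite{egg06}, where it is applied to the corners of the policies in
order to find a single equilibrium. What we add is to carry a whole grid in
both directions, together with the rounding lemma that this makes possible
and a faster way to evaluate the dynamic program. We know of no later proof
of the theorem, and of no earlier mention of the gap.

Ortiz and Irfan~\cite{oi} give approximation schemes for approximate
equilibria on trees. Deligkas, Fearnley and Savani~\cite{dfs17} optimize
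over approximate equilibria of polymatrix games of bounded treewidth, and
show that maximizing welfare is NP-hard on planar graphs of degree three.
The same authors~\cite{dfs20} prove that finding an exact equilibrium on a
path is PPAD-hard when the players have a large constant number of actions.

\section{Preliminaries and Notation}\label{sec:prelim}

Every player has the two actions $0$ and $1$, and we identify a mixed
strategy with the probability of action~$1$. Payoffs are integers of
absolute value at most $P\ge1$. The \emph{gain} of a player is the expected
payoff of action $1$ minus that of action $0$. It is affine in the strategy
of each neighbor. A strategy is a best response if and only if
\begin{equation}\label{eq:br}
\text{it equals $1$ when the gain is positive, and $0$ when the gain is
negative.}
\end{equation}
An \emph{equilibrium} always means an exact Nash equilibrium. The
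\emph{welfare} $EP(\s)$ of a profile $\s$ is the sum of the expected
payoffs, and $M(G)$ is the largest welfare of an equilibrium of $G$.

On a path $V_1,\dots,V_n$ we write a profile as $\x=(x_0,\dots,x_{n+1})$,
where $x_0,x_{n+1}\in[0,1]$ are dummy coordinates on which no payoff
depends. When the left and right neighbors of $V_i$ play $x$ and $z$, let
$g_i(x,z)$ be the gain of $V_i$ and let $h_i(x,z)$ be the larger of the
expected payoffs of its two actions. In an equilibrium $\x$, player $V_i$
receives $h_i(x_{i-1},x_{i+1})$. The expected payoff of each action is
affine in each of $x$ and $z$, with slope at most $2P$ in absolute value, so
\begin{equation}\label{eq:lip}
|h_i(x,z)-h_i(x',z')|\le 2P\,(|x-x'|+|z-z'|).
\end{equation}
Running times count arithmetic operations and comparisons.

\section{Optimal Equilibria Can Be Irrational}\label{sec:alg}

We first recall why one settles for approximate welfare. Here and in
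Section~\ref{sec:trees} we specify a player by its gain: action $0$ pays
zero and action $1$ pays the gain. We may add to both actions a
\emph{bonus} depending on the neighbors, which does not change the
equilibria. Any function that is affine in each neighbor's strategy can
serve as a gain or a bonus, by taking its values at pure profiles as
payoffs. A player named by a capital letter plays the corresponding
lowercase letter.

The following gadget is a version of those in~\cite{dgp,egg07}.

\begin{lemma}\label{lem:gate}
Let $C$ and $Y$ be neighbors with gains $\lambda(y-\rho)$ and $1-2c$
respectively, where $\lambda>0$ and $\rho\ge0$ are determined by the other
neighbors of $C$. Both play best responses if and only if
$y=\min\{1,\rho\}$ and $c$ lies in $[\frac12,1]$, $\{\frac12\}$,
$[0,\frac12]$ or $\{0\}$, according as $\rho=0$, $0<\rho<1$, $\rho=1$ or
$\rho>1$. If $\rho<1$, both then receive zero apart from bonuses.
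\end{lemma}
\begin{proof}
Suppose both play best responses. If $c>\frac12$, then $y=0$ and the gain
$-\lambda\rho$ must be nonnegative, so $\rho=0$. If $c<\frac12$, then $y=1$
and the gain $\lambda(1-\rho)$ must be nonpositive, so $\rho\ge1$, and $c=0$
unless $\rho=1$. If $c=\frac12$, then $C$ is indifferent, so $y=\rho$. The
converse and the last sentence follow by substitution.\qed
\end{proof}

\begin{theorem}[{\cite[Theorem~2]{egg07}}]\label{thm:alg}
For every algebraic number $\alpha\in[0,1]$ of degree $d$ there is a game
with integer payoffs on a path of length $O(d)$ in which a certain player
plays $\alpha$ in every equilibrium of maximum welfare.
\end{theorem}
\begin{proof}
For $\alpha=1$, take one player with gain $1$. Otherwise let $q$ be the
minimal polynomial of $\alpha$, and let $[a,b]\subset[0,1)$ be an interval
with rational endpoints that contains $\alpha$ and no other root of $q$. Put
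$k=2d+2$. As in~\cite{egg07}, partial fractions give rationals $K_j$ with
$$
\sum_{j=2}^{k}\frac{K_j}{x+j}=\frac{-q(x)^2}{(x+2)\cdots(x+k)}.
$$
Take the path $U\,C_1Y_1\cdots C_kY_k$. Give $U$ gain $0$, give $Y_j$ gain
$1-2c_j$, and give $C_1$, $C_2$ and $C_j$ (for $j\ge3$) the gains
$$
y_1-a-(b-a)u,\qquad (y_1+2)y_2-1,\qquad (1+y_{j-1})y_j-y_{j-1}.
$$
For $j\ge2$, give $C_j$ the bonus $K_jy_j$. By Lemma~\ref{lem:gate}, the
value $x=y_1$ ranges over exactly $[a,b]$ in equilibrium, $y_j=1/(x+j)$ for
$j\ge2$, and the welfare is the sum of the bonuses. This sum is at most
zero, with equality only at $x=\alpha$. Finally, multiply all payoffs by one
common denominator.\qed
\end{proof}

\section{Approximating the Best Equilibrium on a Path}\label{sec:main}

\begin{theorem}\label{thm:main}
Given a graphical game $G$ on an $n$-vertex path and $\epsilon>0$, one can
construct a Nash equilibrium $\s'$ with $EP(\s')\ge M(G)-\epsilon$ in time
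$O(n^4(1+P/\epsilon)^2)$.
\end{theorem}

For $\epsilon\le P$ this improves on the bound $O(n^4P^3/\epsilon^3)$
of~\cite{egg07}. For larger $\epsilon$ it is $O(n^4)$, which is also the
cost of the algorithm described there.

\begin{proof}
Let $N=\max\{n,\lceil 8nP/\epsilon\rceil\}$ and
$\Gamma=\{0,1/N,\dots,1\}$. Write $\bar x$ for the largest point of $\Gamma$
that is at most $x$.

Suppose that $g_i(x,z)=0$, where $x,z\in[0,1]$. We allow a \emph{step right}
from $(i-1,x)$ to $(i+1,z)$ if $g_i(x,\cdot)\not\equiv0$, and a \emph{step
left} from $(i+1,z)$ to $(i-1,x)$ if $g_i(\cdot,z)\not\equiv0$. For
$0\le i\le n+1$, let $X_i$ be the set of all $x$ such that $(i,x)$ can be
reached in zero or more steps from $\{0,\dots,n+1\}\times\Gamma$. Then
$\Gamma\subseteq X_i$, and the sets are closed in the following sense.
\begin{itemize}
\item[$(*)$] If $x\in X_{i-1}$ and $g_i(x,\cdot)\not\equiv0$, then any root
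of $g_i(x,\cdot)$ in $[0,1]$ lies in $X_{i+1}$. If $z\in X_{i+1}$ and
$g_i(\cdot,z)\not\equiv0$, then any root of $g_i(\cdot,z)$ in $[0,1]$ lies
in $X_{i-1}$.
\end{itemize}
A nonzero affine function has at most one root. So there is at most one step
in each direction from any point, and a step followed by a step in the
opposite direction returns to where it began. It therefore suffices to walk
straight left and straight right from each starting point. This computes all
the sets in time $O(n^2N)$ and shows that $|X_i|\le S:=(n+2)(N+1)$. Call a
profile \emph{discrete} if its $i$th coordinate lies in $X_i$ for every $i$.

\begin{lemma}\label{lem:round}
For every equilibrium $\s$ there is a discrete equilibrium $\t$ with
$|\bar t_i-s_i|\le1/N$ for all $i$.
\end{lemma}
\begin{proof}
Let $I_i$ be the smallest closed interval that contains $s_i$ and has its
endpoints in $X_i$. If $s_i\in X_i$ then $I_i=\{s_i\}$. Otherwise $s_i$ is
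interior to $I_i$, and no interior point of $I_i$ is in $X_i$. We choose
each $t_i$ to be an endpoint of $I_i$. Choose $t_0$ and $t_1$ arbitrarily.
For $i=1,\dots,n$, let $t_{i+1}$ be an endpoint of $I_{i+1}$ at which
$g_i(t_{i-1},\cdot)$ vanishes if there is one, and either endpoint if there
is not. Since $I_i$ lies between two consecutive points of $\Gamma$, we have
$|\bar t_i-s_i|\le1/N$.

Suppose that $g_i(t_{i-1},t_{i+1})>0$. By our choice, $g_i(t_{i-1},\cdot)$
vanishes at neither endpoint of $I_{i+1}$, and by $(*)$ it has no root
between them. So it is positive at both. For each of these endpoints $z$,
the function $g_i(\cdot,z)$ is thus positive at $t_{i-1}$, and by $(*)$ it
has no root in the interior of $I_{i-1}$. So it is positive at $s_{i-1}$. As
$g_i(s_{i-1},\cdot)$ is affine, we get $g_i(s_{i-1},s_{i+1})>0$. Hence
$s_i=1$, and so $t_i=1$. In the same way, $g_i(t_{i-1},t_{i+1})<0$ implies
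$t_i=0$. By~\eqref{eq:br}, $\t$ is an equilibrium.\qed
\end{proof}

Let $\varphi_i$ be the restriction of $h_i$ to $\Gamma\times\Gamma$. The
algorithm outputs a discrete equilibrium $\s'$ that maximizes
$$
F(\x)=\sum_{i=1}^n\varphi_i(\bar x_{i-1},\bar x_{i+1}).
$$
Apply Lemma~\ref{lem:round} to an equilibrium $\s$ of maximum welfare. Using
\eqref{eq:lip} twice,
$$
EP(\s')\ \ge\ F(\s')-\frac{4nP}{N}\ \ge\ F(\t)-\frac{4nP}{N}
\ \ge\ EP(\s)-\frac{8nP}{N}\ \ge\ M(G)-\epsilon .
$$

We find $\s'$ by dynamic programming. For $x\in X_{i-1}$ and $y\in X_i$, let
$m_i(x,y)$ be the largest sum of the first $i-1$ terms of $F$, over discrete
sequences $(x_0,\dots,x_i)$ that end in $(x,y)$ and in which
$V_1,\dots,V_{i-1}$ play best responses. An empty maximum is $-\infty$. Then
$m_1=0$ and
\begin{equation}\label{eq:dp}
m_{i+1}(y,z)=\max_x\ \bigl(m_i(x,y)+\varphi_i(\bar x,\bar z)\bigr),
\end{equation}
where $x$ ranges over those points of $X_{i-1}$ for which $y$ is a best
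response of $V_i$ to $(x,z)$. We obtain $\s'$ by tracing back from a largest
entry of $m_{n+1}$.

Evaluating~\eqref{eq:dp} directly takes time $O(nS^3)$, which is already
polynomial in $n$, $P$ and $1/\epsilon$. Lemma~\ref{lem:fast} below lowers
this to $O(n^2N^2)$, the bound claimed. All numbers have polynomially many
bits: each point of $X_i$ comes from a point of $\Gamma$ by at most $n$
fractional linear maps with integer coefficients of size $O(P)$, and the
finite table entries are multiples of $1/N^2$ bounded by $nP$. This proves
Theorem~\ref{thm:main}.\qed
\end{proof}

\subsection{Evaluating the recurrence}

\begin{lemma}\label{lem:fast}
Let $N\ge n$, and let
$\varphi_1,\dots,\varphi_n\colon\Gamma\times\Gamma\to\mathbb{Q}\cup\{-\infty\}$
be any tables. If $F$ is finite at some discrete equilibrium, then a
discrete equilibrium maximizing $F$ can be found in time $O(n^2N^2)$.
\end{lemma}
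\begin{proof}
Fix $i$, and write~\eqref{eq:dp} as
$m_{i+1}(y,\cdot)=\Lambda_y\,m_i(\cdot,y)$, where
$$
(\Lambda_ya)(z)=\max\{a(x)+\varphi_i(\bar x,\bar z):
x\in X_{i-1},\ y\text{ is a best response to }(x,z)\}.
$$
We store $m_i$ as the pointwise maximum of $2i-1$ tables of the form
$a_k(x)+b_k(y)$. All $y\in(0,1)$ are best responses under the same
condition, namely $g_i(x,z)=0$. So for these $y$,
$$
m_{i+1}(y,z)=\max_k\ \bigl(b_k(y)+(\Lambda_{1/2}a_k)(z)\bigr).
$$
For $y\in\{0,1\}$ the right side is at most the left, since an indifferent
player may also play $y$. To represent $m_{i+1}$ it is thus enough to add,
for $c=0,1$, the table that equals $(\Lambda_c\,m_i(\cdot,c))(z)$ when $y=c$
and $-\infty$ otherwise. These two tables have the required form. Passing
from $m_i$ to $m_{i+1}$ takes $O(n)$ applications of $\Lambda_0$,
$\Lambda_{1/2}$ or $\Lambda_1$, and $O(nS)$ other operations.

Each application takes time $O(S+N^2)$. Indeed, $g_i(\cdot,z)$ is affine, so
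the admissible $x$ form a single point or a (possibly empty) initial or
final segment of the sorted set $X_{i-1}$. We locate these once for each $i$
and $z$ by binary search. Divide $X_{i-1}$ into $N+1$ blocks according to
$\bar x$. In time $O(S)$, tabulate the running maxima of $a$ within each
block. In time $O(N^2)$, tabulate for each $\bar z\in\Gamma$ the running
maxima of $a(x)+\varphi_i(\bar x,\bar z)$ over whole blocks. An initial
segment consists of whole blocks and an initial part of one more, so its
maximum can now be read off in constant time. Final segments are symmetric.

Sorting and searching take time $O(nS\log S)$ in all. Finding a largest
entry of $m_{n+1}$ takes time $O(nS)$, as does each step of the traceback.
Since $S=O(nN)=O(N^2)$, the total is $O(n^2N^2)$.\qed
\end{proof}

\subsection{Why the grid must be closed}\label{sec:gap}

The proof in~\cite{egg07} adds to $\Gamma$ only the corner coordinates of
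the best response policies, and rounds every strategy down. It checks that
each adjacent pair of strategies stays in its policy, and infers that the
rounded profile is an equilibrium. The inference is not valid: a policy
constrains two players, whereas an indifference equation involves a player
and both of its neighbors.

The three-player game in Theorem~1 of~\cite{egg07} is a counterexample. Its
equilibria are the triples $(u,\frac12,w)$ with $u\in[0,1]$ and
$w=(u+1)/(u+2)$, and its unique optimum has $u=\sqrt5-2$. Let $N$ be prime.
If $u=k/N$ and $w=j/N$, then $N(k+N)=j(k+2N)$ with $0<j<N$. So $N$ divides
$k$, and $u\in\{0,1\}$. The policies add no new values of $u$, and add only
the values $\frac12$ and $\frac23$ of $w$, which again give $u\in\{0,1\}$.
However large the prime $N$ is, no equilibrium near the optimum survives.

\section{Equilibria with Payoff Thresholds}\label{sec:bounds}

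The same two lemmas give Theorem~5 of~\cite{egg07}.

\begin{theorem}\label{thm:bounds}
Given a game on an $n$-vertex path, rationals $T_1,\dots,T_n$ and
$\epsilon>0$, suppose that some equilibrium pays each $V_i$ at least $T_i$.
Then an equilibrium that pays each $V_i$ at least $T_i-\epsilon$ can be
found in time $O(n^4+n^2P^2/\epsilon^2)$.
\end{theorem}
\begin{proof}
Construct the sets $X_i$ with $N=\max\{n,\lceil8P/\epsilon\rceil\}$. On
$\Gamma\times\Gamma$, let $\varphi_i$ be $0$ where $h_i\ge T_i-\epsilon/2$
and $-\infty$ elsewhere. By Lemma~\ref{lem:round} and~\eqref{eq:lip}, some
discrete equilibrium has $F=0$, and Lemma~\ref{lem:fast} finds one.
By~\eqref{eq:lip} again, it pays each $V_i$ at least $T_i-\epsilon$.\qed
\end{proof}

\section{Hardness on Trees}\label{sec:trees}

Let $V$ have parent $W$ in a rooted tree. The \emph{best response policy} of
$V$ is the set of pairs $(w,v)$ such that, when $W$ is held at $w$, the game
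on the subtree rooted at $V$ has an equilibrium in which $V$ plays
$v$~\cite{kls,egg07}. Theorem~4 of~\cite{egg07} claims that on
bounded-degree trees, given policies made of polynomially many rectangles,
an equilibrium of welfare at least $M(G)-\epsilon$ can be found in time
polynomial in $n$, $P$ and $1/\epsilon$.

\begin{theorem}\label{thm:trees}
Unless $\mathrm{P}=\mathrm{NP}$, no algorithm running in time polynomial in
$n$ and $P$ finds an equilibrium of welfare at least $M(G)-1$ for all games
$G$ on trees of maximum degree three. This holds even if every best response
policy is given as a union of at most eight rectangles.
\end{theorem}
\begin{proof}
We reduce from Exact Cover by 3-Sets, which is NP-complete, using the
standard encoding by primes known from the Subset Product
problem~\cite{gj}. We are given triples
$A_{k+1},\dots,A_\ell\subseteq\{1,\dots,k\}$ and ask whether some of them
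partition $\{1,\dots,k\}$. Let $p_1,\dots,p_k$ be the first $k$ primes,
which are polynomially bounded in $k$, and let $a_j=\prod_{e\in A_j}p_e$. A
subfamily is a partition if and only if the product of its numbers $a_j$
is $p_1\cdots p_k$.

Take the path $Y_0\,C_1Y_1\cdots C_\ell Y_\ell$, rooted at $Y_0$. For $j>k$,
give $C_j$ a second child $B_j$, which has a child $B'_j$. Give $Y_\ell$ two
children $D$ and $D'$. The gains are as follows.
\begin{itemize}
\item $Y_0$ has gain $0$, and $Y_j$ has gain $1-2c_j$ for $j\ge1$.
\item $C_1$ has gain $2p_1y_1-1$, and $C_j$ has gain $p_jy_j-y_{j-1}$ for
$1<j\le k$.
\item For $j>k$, $C_j$ has gain $y_j-(1+(a_j-1)b_j)\,y_{j-1}$, while $B_j$
has gain $b'_j$ and $B'_j$ has gain $b_j$.
\item $D$ has gain $2y_\ell-1$, and $D'$ has gain $1-2y_\ell$.
\end{itemize}
Let $n$ be the number of players and $Q$ the largest absolute payoff so far.
Give $Y_\ell$ the bonus $Hdd'$, where $H=2nQ+2$. All payoffs are
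polynomially bounded integers.

If either of $b_j,b'_j$ is positive, the other must be $1$. So $B_j$ and
$B'_j$ both play best responses exactly when $b_j=b'_j\in\{0,1\}$. By
Lemma~\ref{lem:gate}, every equilibrium has $y_k=1/(2p_1\cdots p_k)$ and
$y_j=\min\{1,a_j^{b_j}y_{j-1}\}$ for $j>k$. Hence
$$
y_\ell=\min\Bigl\{1,\ \frac{\prod_{j>k}a_j^{b_j}}{2p_1\cdots p_k}\Bigr\},
$$
which equals $\frac12$ exactly when the triples with $b_j=1$ form a
partition.

If $y_\ell\ne\frac12$, then one of $D,D'$ has negative gain, so $dd'=0$ and
the welfare is at most $nQ$. If a partition exists, then choosing the $b_j$
accordingly, with all $c_j=\frac12$ and $d=d'=1$, gives an equilibrium of
welfare at least $H-nQ=nQ+2$. In that case every equilibrium of welfare at
least $M(G)-1$ exhibits a partition. So an algorithm as in the statement
decides Exact Cover by 3-Sets.

It remains to write down the policies. The gain of each of $Y_j$, $B'_j$,
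$D$ and $D'$ is an affine function of its parent's strategy. Whatever such a
player does, the players below it have an equilibrium, by Nash's theorem.
Its policy is therefore the graph of its best response correspondence, which
is a union of at most three rectangles. The policy of $B_j$ is
$[0,1]\times\{0,1\}$. For $C_j$, fix $b_j\in\{0,1\}$ if $j>k$. The quantity
$\rho$ in Lemma~\ref{lem:gate} is then an affine function of $y_{j-1}$, and
the possible pairs $(y_{j-1},c_j)$ form the four possibly empty rectangles
$$
\{\rho=0\}\times[\tfrac12,1],\quad \{\rho\le1\}\times\{\tfrac12\},\quad
\{\rho=1\}\times[0,\tfrac12],\quad \{\rho\ge1\}\times\{0\}.
$$
The two values of $b_j$ give at most eight rectangles, all computable in
polynomial time.\qed
\end{proof}

\begin{remark}
The same game rules out the extension of Theorem~\ref{thm:bounds} to such
trees, unless $\mathrm{P}=\mathrm{NP}$. Take $\epsilon=1$, threshold $H-Q$
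for $Y_\ell$, and threshold $-Q$ for all other players.
\end{remark}

\section{Conclusions}

On a path, a grid closed under the indifference equations contains an exact
equilibrium near every equilibrium, and the approximation scheme follows
from this one fact. With $N=1$, Lemma~\ref{lem:round} and the
recurrence~\eqref{eq:dp} also reprove the result of~\cite{egg06} that an
equilibrium on a path can be found in polynomial time.

At a vertex of degree three, an indifference equation involves three
strategies, and the closure need not stay small. Theorem~\ref{thm:trees}
shows that small best response policies do not remove this obstacle. It
would be interesting to find a natural condition on tree games that does.

\end{document}
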